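\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\NS}{\mathrm{NS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Elliptic-elliptic surfaces from two cubic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Greer and Zhang: there is an elliptic surface over $\bbQ$ with $p_g=q=1$, singular fibers $2I_3+I_6$, Picard number $12$ and Mordell-Weil rank one, for which infinitesimal Torelli holds. Both the base and the fiber are written as cubics with a point of order three, and each assertion is checked by hand on these two equations. The same computation gives the Noether-Lefschetz loci through the surface.
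\end{abstract}

\maketitle

\section{Introduction}

Throughout, an elliptic surface $f:Y\to E$ is smooth, projective and relatively minimal, and has a zero section $C_0$. Picard numbers and Mordell-Weil groups are taken over $\C$. The surface is called \emph{elliptic-elliptic} if $E$ has genus one and $L=f_*\omega_f$ has degree one. It then has Kodaira dimension one and $p_g=q=1$, and its holomorphic two-form vanishes on a single fiber, the \emph{canonical fiber}. We write $F_{1,1}$ for the moduli space of these surfaces, or equivalently of their Weierstrass models.

Shioda's modular surfaces \cite{Shi} attain the bound $\rho\le h^{1,1}$, but have only finitely many sections. Greer and Zhang \cite{GZ} asked for an explicit elliptic surface of Kodaira dimension one which attains the bound and has infinitely many sections, and they found one in $F_{1,1}$. Their example also satisfies infinitesimal Torelli. This property holds at a general point of $F_{1,1}$ by Engel, Greer and Ward \cite{EGW}, and fails for the surfaces of Ikeda \cite{Ike}. We reprove the theorem of Greer and Zhang in the following form.

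\begin{theorem}[cf.\ {\cite[Theorem 1.2]{GZ}}]\label{mainthm}
The equations
\begin{equation}\label{eqn_main}
E:\ u^3=4v(3u+3v+1),\qquad\quad Y_p:\ x^3=y(3x+y+1-v)
\end{equation}
define an elliptic-elliptic surface $Y_p\to E$ over $\bbQ$ whose singular fibers are $2I_3+I_6$. The section $(x,y)=(u,4v)$ has infinite order, the Mordell-Weil rank is $1$, and $\rho=h^{1,1}=12$. Infinitesimal Torelli holds for $Y_p$.
\end{theorem}

The surface and the section are those of \cite{GZ}. There they are built from the Hesse pencil by means of an invariant trisection, a base change and a quotient of order three, and the canonical class and the field of definition are followed through these operations. The equations \eqref{eqn_main} appear at the end, as one affine chart \cite[proof of Proposition 5.9]{GZ}. Our first simplification is that the construction can be dropped altogether. The section is found by substitution and the singular fibers by factoring a cubic. One rescaling of $x$ and $y$ completes the chart, and gives both the canonical fiber and the model over $\bbQ$.

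The second simplification concerns infinitesimal Torelli. Following \cite{Ike}, Greer and Zhang reduce it to the nonvanishing of the Kodaira-Spencer class of the canonical fiber, using Serre duality, two long exact sequences and a vanishing theorem for vector fields \cite[Lemma 7.1]{GZ}. They then compute that class from the Hesse pencil or from the $j$-map. Shepherd-Barron obtains a criterion of the same kind, over a base of any genus, by a variational method \cite[Theorem 6.1]{SB}. We keep the idea of restricting to the canonical fiber, but use neither criterion. Contracting with the two-form, as one does for K3 surfaces, leaves one exact sequence and the comparison of one coefficient in a polynomial identity. For the global study of the period map, which also starts from a pair of Weierstrass equations, see Alexeev and Zhang \cite{AZ}.\\

\noindent\textbf{Noether-Lefschetz locus.}
The proof is no longer when two coefficients of $E$ are left as parameters. We write it that way, and so also recover the families containing $Y_p$.

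\begin{theorem}[cf.\ {\cite[Theorem 1.4]{GZ}}]\label{thm_NL}
The point $p=[Y_p]$ lies on a curve $T$ contained in a surface $S\subset F_{1,1}$ such that
\begin{itemize}
\item infinitesimal Torelli holds for every member of $S$;
\item a very general member of $S$ has fibers $4I_3$, Mordell-Weil rank $0$ and $\rho=10$;
\item a very general member of $T$ has fibers $4I_3$, Mordell-Weil rank $1$ and $\rho=11$.
\end{itemize}
\end{theorem}

\noindent\textbf{Structure of the paper.}
Section \ref{sec_prelim} lists the textbook facts that we need. In Section \ref{sec_surfaces} we find the fibers, the section and the Picard number. In Section \ref{sec_IVHS} we prove infinitesimal Torelli, which completes Theorem \ref{mainthm}. Section \ref{sec_NL} is needed only for Theorem \ref{thm_NL}. No result of \cite{GZ} is used.

\section{Preliminaries}\label{sec_prelim}

\subsection{Elliptic surfaces}
Let $f:Y\to E$ be an elliptic surface. For the first three facts below, see \cite[Lectures III, IV and Corollary VII.2.4]{Mir} and \cite[IV.9]{Sil}.

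\begin{enumerate}
\item[(A)] Suppose that a Weierstrass equation for $Y$ has coefficients regular at $e\in E$. If $\Delta(e)\ne0$, the fiber over $e$ is smooth. If $c_4(e)\neq0$ and $\Delta$ vanishes to order $n>0$ at $e$, the fiber has type $I_n$. In both cases the equation is minimal at $e$, and its invariant differential generates $L$ there.
\item[(B)] If $E$ has genus one and $\deg L=1$, then $\omega_Y\cong f^*L$, $p_g=q=1$ and $h^{1,1}=12$.
\item[(C)] (Shioda-Tate.) If $f$ has a singular fiber, then $\rho=2+r+\sum_e(n_e-1)$, where $r$ is the Mordell-Weil rank and $n_e$ counts the components of $f^{-1}(e)$.
\item[(D)] Two torsion sections which meet in a smooth fiber are equal. Indeed, the $n$-torsion points of the smooth fibers form an unramified cover of a connected curve.
\end{enumerate}

\subsection{Cubics with a point of order three}
We use the classical normal form
\begin{equation}\label{eqn_W}
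W(\alpha,\beta):\ y^2+\alpha xy+\beta y=x^3,\qquad
c_4=\alpha(\alpha^3-24\beta),\quad \Delta=\beta^3(\alpha^3-27\beta).
\end{equation}
Suppose $\Delta\ne0$. The line $y=0$ meets the cubic only at $(0,0)$, so this point and its negative $(0,-\beta)$ have order three.

\section{Elliptic-Elliptic Surfaces with a Section of Infinite Order}\label{sec_surfaces}

For $(a,b)$ in $B=\{(a,b)\in\C^2: ab(a-b)\neq0\}$, consider the projective plane cubic
\begin{equation}\label{eqn_E}
E_{a,b}:\ u^3=av(3u+bv+1).
\end{equation}
With $t=b/a$, the map $(u,v)\mapsto(tu,t^2av)$ identifies it with $W(3,t)$, which is smooth since $t\ne0,1$. Thus $E_{a,b}$ has genus one, and $u,v$ have poles of orders $2,3$ at its point at infinity $o$. Let $f:Y_{a,b}\to E_{a,b}$ be the elliptic surface with generic fiber $W(3,1-v)$, that is,
\begin{equation}\label{eqn_Y}
Y_{a,b}:\ x^3=y(3x+y+1-v).
\end{equation}
The surface of Theorem \ref{mainthm} is $Y_p=Y_{4,3}$.

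\subsection{Singular fibers and the canonical fiber}

\begin{proposition}\label{prop_fibers}
The surface $Y_{a,b}$ is elliptic-elliptic and is defined over $\bbQ(a,b)$. Its canonical fiber is the smooth fiber $K=f^{-1}(o)$. Its singular fibers are one $I_3$, together with one $I_{3m}$ for each root of multiplicity $m$ of
\begin{equation}\label{eqn_cubic}
u^3-3au-a(b+1).
\end{equation}
\end{proposition}

\begin{proof}
Away from $o$, the coefficients of \eqref{eqn_Y} are regular, and \eqref{eqn_W} gives
\[
c_4=9(1+8v),\qquad \Delta=27v(1-v)^3.
\]
These have no common zero. Setting $v=0$ in \eqref{eqn_E} gives $u^3=0$, so $v$ has a single zero, of order three. Setting $v=1$ shows that the zeros of $1-v$, with their orders, are given by the roots of \eqref{eqn_cubic}. By (A), the fibers away from $o$ are as stated.

At $o$, the function $s=u/v$ is a uniformizer and $\beta=s^3(1-v)$ is a unit. In the coordinates $x_1=s^2x$, $y_1=s^3y$, equation \eqref{eqn_Y} reads
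\begin{equation}\label{eqn_chart}
y_1^2+3sx_1y_1+\beta y_1=x_1^3.
\end{equation}
Its discriminant at $o$ is $-27\beta(o)^4\neq0$, so $K$ is smooth. The invariant differential $dx/(2y+3x+1-v)$ of \eqref{eqn_Y} is $s$ times that of \eqref{eqn_chart}. Hence $L\cong\cO(o)$ by (A), and $K$ is the canonical fiber by (B).

The charts \eqref{eqn_Y} and \eqref{eqn_chart} and their gluing are defined over $\bbQ(a,b)$. The same is therefore true of the Weierstrass model and of its minimal resolution $Y_{a,b}$.
\end{proof}

\subsection{The section and the Picard number}

\begin{proposition}\label{prop_section}
If $b=a-1$, then $P=(u,av)$ is a section of $Y_{a,b}$ of infinite order.
\end{proposition}

\begin{proof}
Substituting $(x,y)=(u,av)$ in \eqref{eqn_Y} gives \eqref{eqn_E}, so $P$ is a section. It is different from the section $(0,v-1)$, which has order three. Over the point $(u,v)=(0,-1/b)$, both take the value $(0,-a/b)$. The fiber there is smooth, because $-1/b\ne0,1$. By (D), $P$ is not torsion.
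\end{proof}

\begin{corollary}\label{cor_max}
The surface $Y_{4,3}$ has singular fibers $2I_3+I_6$, Mordell-Weil rank $1$ and $\rho=h^{1,1}=12$.
\end{corollary}

\begin{proof}
The cubic \eqref{eqn_cubic} is $u^3-12u-16=(u-4)(u+2)^2$, which gives the fibers. By (B) and (C),
\[
12=h^{1,1}\ge\rho=2+r+2+2+5=11+r,
\]
and $r\geq1$ by Proposition \ref{prop_section}.
\end{proof}

\section{Infinitesimal Variation of Hodge Structure}\label{sec_IVHS}

Let $Y=Y_{a,b}$. Infinitesimal Torelli for $Y$ is the assertion that the map
\[
\phi:H^1(Y,T_Y)\to\Hom\bigl(H^0(Y,\Omega^2_Y),H^1(Y,\Omega^1_Y)\bigr),
\]
given by cup product and contraction, is injective. We first determine the vector fields along the canonical fiber.

\begin{lemma}\label{lemma_tangent}
Every global section of $T_Y|_K$ is tangent to $K$. Hence $h^0(K,T_Y|_K)=1$.
\end{lemma}

\begin{proof}
We work in the chart \eqref{eqn_chart}, drop the subscripts on $x_1,y_1$, and write $\beta=\beta_0+\beta_1s+\cdots$, where $\beta_0\ne0$. A section $\xi$ of $T_Y|_K$ is a derivation taking functions near $K$ to functions on $K$. The function $\xi(s)$ is regular on $K$, hence constant, and we must show that it is zero. Suppose instead that $\xi(s)=1$.

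After subtracting a vector field on the elliptic curve $K$, we may assume that $\xi$ is tangent to $C_0$ at the origin $O=K\cap C_0$. If $z$ is a local equation of $C_0$, this says that $\xi(z)/z$ is regular at $O$. So $\xi$ does not raise pole orders at $O$, and therefore
\[
\xi(x)=\lambda_0+\lambda_1x,\qquad \xi(y)=\mu_0+\mu_1x+\mu_2y
\]
for some constants $\lambda_i,\mu_i$. Applying $\xi$ to \eqref{eqn_chart}, we get the identity
\[
(2y+\beta_0)\,\xi(y)+3xy+\beta_1y=3x^2\,\xi(x)
\]
in the ring $\C[x,y]/(x^3-y^2-\beta_0y)$. This ring is free over $\C[y]$ with basis $1,x,x^2$. Comparing the coefficients of $x$ gives
\[
\mu_1(2y+\beta_0)+3y=0,
\]
which is impossible since $\beta_0\neq0$.
\end{proof}

\begin{proposition}\label{prop_Torelli}
Infinitesimal Torelli holds for $Y_{a,b}$, for every $(a,b)\in B$.
\end{proposition}

\begin{proof}
The space $H^0(Y,\Omega_Y^2)$ is spanned by a form $\omega$ with divisor $K$. Contraction with $\omega$ gives an exact sequence
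\[
0\to T_Y\xrightarrow{\ \omega\ }\Omega^1_Y\to\Omega^1_Y|_K\to0,
\]
so $\ker\phi$ is the cokernel of the restriction map $H^0(Y,\Omega^1_Y)\to H^0(K,\Omega^1_Y|_K)$. Since $\Omega_Y^1\cong T_Y\otimes\omega_Y$ and $\omega_Y\cong f^*L$ is trivial on $K$, the target is one-dimensional by Lemma \ref{lemma_tangent}. Since $f$ is smooth along $K$, the pullback of a nonzero holomorphic one-form on the base gives a nonzero section of $\Omega^1_Y|_K$. The restriction map is therefore onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take $(a,b)=(4,3)$ in Propositions \ref{prop_fibers}, \ref{prop_section} and \ref{prop_Torelli}, and apply Corollary \ref{cor_max}.
\end{proof}

\section{Noether-Lefschetz Locus}\label{sec_NL}

The Weierstrass models of the surfaces $Y_{a,b}$ form an algebraic family, so they define a morphism $B\to F_{1,1}$. Let $S$ be its image, and let $T$ be the image of $\ell=B\cap\{b=a-1\}$. Then $p\in T\subset S$.

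\begin{lemma}\label{lemma_finite}
Each isomorphism class of surfaces occurs only finitely often among the $Y_{a,b}$. In particular, $\dim S=2$ and $\dim T=1$.
\end{lemma}

\begin{proof}
The map $f$ is the pluricanonical fibration, so the surface determines the pointed curve $(E_{a,b},o)$ together with the critical values of $f$. By \eqref{eqn_W}, the $j$-invariant of $E_{a,b}\cong W(3,t)$ is a nonconstant function of $t=b/a$, which leaves finitely many choices for $t$. Fix one, and let $w=t^2av$ be the second coordinate on $W(3,t)$. The set of critical values is $\{w=0\}\cup\{w=t^2a\}$, and it determines $a$. As $W(3,t)$ has finitely many automorphisms fixing $o$, there are finitely many choices for $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_NL}]
The first assertion is Proposition \ref{prop_Torelli}. The cubic \eqref{eqn_cubic} has distinct roots away from the parabola $4a=(b+1)^2$, which meets $\ell$ only at $(4,3)$. So general members of $S$ and $T$ have fibers $4I_3$, and $\rho=10+r$ by (C). On $T$ we have $r\geq1$ by Proposition \ref{prop_section}. It remains to prove that, for $V=B$ and for $V=\ell$,
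\[
\rho\le12-\dim V\quad\text{at a very general point of }V.
\]

This is the usual count of periods. Over a dense Zariski open subset of $V$, the surfaces form a smooth projective family. At a very general point, every class in $\NS$ stays of type $(1,1)$ on a small ball around that point \cite[II, \S5.3]{Voi}. The period map then sends the ball into the quadric of isotropic lines in $\NS^\perp\otimes\C$. Since $b_2=14$, this quadric has dimension $12-\rho$.

If $12-\rho<\dim V$, the period map is constant on some embedded disk. Its derivative is $\phi$ composed with the Kodaira-Spencer map \cite[I, Chapter 10]{Voi}, so the Kodaira-Spencer map of the disk vanishes identically, by Proposition \ref{prop_Torelli}. A family with vanishing Kodaira-Spencer map is locally trivial wherever $h^1(T_Y)$ is locally constant \cite[\S4.2]{Kod}, hence near a general point of the disk. This contradicts Lemma \ref{lemma_finite}.
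\end{proof}

\end{document}
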